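\documentclass{article}
\usepackage{natbib,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}
\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Uniform central limit theorems for generalized Ottawa sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bassetti, Crimaldi and Leisen proved two central limit theorems for the
predictive and empirical means of a fixed bounded function along a {\em
generalized Ottawa sequence} (GOS). We determine when such theorems hold for
all bounded Borel functions at once, that is, in the space of signed measures
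with the variation norm. For the predictive distributions we obtain a
necessary and sufficient condition, valid for every base measure and with no
regularity or moment assumption on the weights. At the scale $\sqrt n$, where
the empirical measures are covered as well, it reduces to
$\sum_n n^{-3/2}L_n<\infty$, with $L_n$ the number of species among the first
$n$ observations. We also find the exact order of the error when this series
diverges, under a decay condition on the weight of the base measure. Finally,
under a sublinearity condition, we prove that the theorems hold uniformly over
a countable bounded class of functions as soon as the Gaussian limit exists,
and we characterize these classes. Examples include the randomly reinforced
Blackwell--MacQueen scheme and the Beta-GOS, which has a phase transition at
the parameter $1/2$.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on a Polish space $E$ and let
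$(q_n)_{n\ge1}$ be random weights in $[0,1)$. A sequence $(X_n)_{n\geq 1}$ is
a {\em generalized Ottawa sequence} if, given the weights and
$X_1,\dots,X_n$, the law of $X_{n+1}$ is $V_n$, where
\begin{equation}\label{rule}
V_0=\mu,\qquad V_n=(1-q_n)V_{n-1}+q_n\delta_{X_n}.
\end{equation}
These sequences were introduced in \cite{BCL}. They are conditionally
identically distributed (CID) in the sense of \cite{BPR04}, and usually not
exchangeable. The choice $q_n=Y_n/(\theta+Y_1+\dots+Y_n)$ gives the randomly
reinforced Blackwell--MacQueen scheme.

The predictive distribution $V_n$ and the empirical measure
$M_n=\frac1n\sum_{k\le n}\delta_{X_k}$ have a common random limit $V$. The main
results of \cite{BCL} (Theorems 4.1 and 4.3 in the 2008 arXiv version, whose
numbering we use) give sufficient conditions for
\[
\sqrt n\,(M_n-V_n)(f)\qquad\hbox{and}\qquad\sqrt n\,(V_n-V)(f)
\]
to converge to mixtures of Gaussian laws, for one bounded Borel function $f$.
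The first convergence is stable and the second is almost sure conditional, as
in \cite{Cri}. Joint convergence, for much more general sequences, was proved
in \cite{BCPR11}. For other results on a fixed function or set, see
\cite{FPS}, \cite{SFP} and \cite{BC}.

Less is known about uniformity in $f$, which is what simultaneous credible
statements on $V$ require. Empirical processes of CID sequences are studied in
\cite{BPR04,BPR12}. For the exchangeable Dirichlet and Pitman--Yor models,
posterior limit theorems over Donsker classes are in \cite{James} and
\cite{FvdV}. The closest result we know for a non-exchangeable GOS is Theorem 7
of \cite{BCPR09}. It concerns the randomly reinforced scheme with i.i.d.\
$Y_n$ bounded away from $0$ and $\infty$, and gives the convergence of
$\sqrt n(M_n-V_n)$ uniformly over a sequence of {\em pairwise disjoint} sets.
For that scheme we shall obtain uniformity over {\em all} Borel sets, for
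every $\mu$, assuming only $0<\E[Y_1^2]<\infty$.

For a general GOS such uniformity may fail, and our aim is to say exactly when
it holds. The model for the answer is the Borisov--Durst theorem
\citep[Section 7.3]{Dud99}: for i.i.d.\ observations with a discrete law $\mu$,
the class of all sets is Donsker if and only if
$\sum_x\sqrt{\mu\{x\}}<\infty$. This will correspond to $q_n\equiv0$. In
general the criterion involves both $\mu$ and the weights, and it may hold even
for a diffuse $\mu$.

Section \ref{S2} fixes the notation and introduces a concave function $\Phi$,
computed from the weights, in terms of which the criteria are stated. Section
\ref{S3} treats the variation norm and Section \ref{S4} treats smaller classes
of functions. Both sections include examples. The proofs are in Section
\ref{S5}, and an appendix lists the classical results on which they rely.

\section{Generalized Ottawa sequences and their weights}\label{S2}

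On $(\Omega,\mathcal A,P)$, let the weights be measurable with respect to a
$\sigma$-field $\CG_0$ and put $\CG_n=\CG_0\vee\sigma(X_1,\dots,X_n)$. We assume
that, for every $n\ge0$, the measure $V_n$ in (\ref{rule}) is the conditional
law of $X_{n+1}$ given $\CG_n$. In \cite{BCL}, $\CG_0$ is generated by the
latent process and $q_n=p_{n,n}$. We exclude the trivial case in which $\mu$ is
a point mass. Set
\[
r_n=\prod_{k=1}^n(1-q_k),\qquad R_n=\sum_{k=0}^{n-1}r_k,\qquad
\sigma_n^2=\sum_{k>n}q_k^2,\qquad r_\infty=\lim_n r_n,
\]
and let $L_n$ be the number of distinct values among $X_1,\dots,X_n$.

The variation norm of a signed measure is $\|\nu\|=|\nu|(E)$. One always has
$\|V_n-V\|\to0$ a.s.\ for a random probability measure $V$ (Lemma
\ref{basic}). If $\sigma_0=\infty$, then $V$ is a point mass \citep{Pem}, and if
$\sigma_n=0$, then $V=V_n$. We study
\[
S_n=\sqrt n\,(M_n-V_n)\qquad\hbox{and, when }0<\sigma_n<\infty,\qquad
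W_n=\frac{V_n-V}{\sigma_n}.
\]

For $u\ge0$, define
\begin{equation}\label{Phi}
\phi_k(u)=(1-q_k)u+1-e^{-q_ku},\qquad
\Phi(u)=\lim_n\,\phi_1\circ\dots\circ\phi_n(u).
\end{equation}
Each $\phi_k$ is increasing and concave, and
\begin{equation}\label{phibounds}
\max\{(1-q_k)u,\ u-q_k^2u^2/2\}\le\phi_k(u)\le\min\{u,\ (1-q_k)u+1\}.
\end{equation}
So the limit in (\ref{Phi}) is monotone, $\Phi$ is nondecreasing and concave,
and
\begin{equation}\label{Phibounds}
r_\infty u\le\Phi(u)\le\min\{u,\ r_nu+R_n\}\qquad\hbox{for every }n.
\end{equation}
If $\sigma_0<\infty$ and $u>0$, then $\Phi(u)\ge r_n(u-u^2\sigma_n^2/2)>0$ for
large $n$.

For a probability measure $\nu$ with diffuse part $\nu^c$, put
\[
\kappa_\nu(u)=u\,\nu^c(E)+\sum_x\big(1\wedge u\nu\{x\}\big),\qquad
\rho(\nu)=\begin{cases}\sum_x\sqrt{\nu\{x\}}&\hbox{if }\nu^c=0,\\
\infty&\hbox{otherwise.}\end{cases}
\]
Let $G_\nu$ be the $\nu$-Brownian bridge, i.e.\ the centered Gaussian process
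with covariance $\nu(ff')-\nu(f)\nu(f')$. If $\nu=\sum_jp_j\delta_{x_j}$, it can
be realized as
\begin{equation}\label{bridge}
G_\nu=\sum_j\sqrt{p_j}\,\gamma_j\,(\delta_{x_j}-\nu),
\end{equation}
where the $\gamma_j$ are i.i.d.\ standard Gaussian, defined on an extension of
the space and independent of $\mathcal A$. When $\rho(\nu)<\infty$, $G_\nu$ is a
random finite signed measure. We write $G'_\nu$ for the bridge built from an
independent copy of $(\gamma_j)$.

Our normed spaces need not be separable, so we specify the modes of
convergence. A {\em test function} is a bounded Lipschitz function which is
measurable with respect to the evaluations $\nu\mapsto\nu(f)$. We say that
$T_n\to T$ {\em stably} if $\E[\xi g(T_n)]\to\E[\xi g(T)]$ for every test
function $g$ and every bounded $\mathcal A$-measurable $\xi$. We say that
$T_n\to T$ {\em a.s.\ conditionally} if
$\E[g(T_n)\,|\,\CG_n]\to\E[g(T)\,|\,\mathcal A]$ a.s.\ for every test function
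$g$. Convergence to $G_V$ {\em in variation} refers to the space of signed
measures with the norm $\|\cdot\|$, and includes the assertion that
$\rho(V)<\infty$ a.s.

Finally, $x\asymp y$ means $cy\le x\le Cy$. The positive constants $c,C$ may
depend on the sequence of weights and may change from line to line.

\section{Convergence results in the variation norm}\label{S3}

Consider the following conditions on the weights and the base measure:
\begin{itemize}
\item[(L)] $0<\sigma_n<\infty$ for all $n$, and $q_{n+1}/\sigma_n\to0$.
\item[(K)] $\frac1n\sum_{k=1}^n(1-kq_k)^2$ converges to a finite limit $K$.
\item[(I)] $\int_1^\infty\kappa_\mu(\Phi(u))\,u^{-3/2}\,{\rm d}u<\infty$.
\end{itemize}
For a diffuse $\mu$, condition (I) reads
$\int_1^\infty\Phi(u)u^{-3/2}{\rm d}u<\infty$, and this implies (I) for every
other $\mu$. Our main result is the following.

\begin{theorem}\label{pred}
Let $(X_n)$ be a GOS with $0<\sigma_n<\infty$ a.s.\ for all $n$. Then $W_n$
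converges to $G_V$ a.s.\ conditionally in variation if and only if (L) and (I)
hold a.s. Moreover:
\begin{itemize}
\item[(i)] Almost surely, $\rho(V)<\infty$ if and only if (I) holds.
\item[(ii)] $W_n(f)$ converges to $G_V(f)$ a.s.\ conditionally for each bounded
Borel $f$ if and only if (L) holds a.s.
\item[(iii)] On the event where (L) holds and (I) fails, $\|W_n\|\to\infty$ in
probability.
\end{itemize}
\end{theorem}

The same integral decides the behavior of the empirical measures.

\begin{theorem}\label{emp}
Let $(X_n)$ be a GOS satisfying (K) a.s. If (I) holds a.s., then
$S_n\to\sqrt K\,G_V$ stably in variation. If (L) also holds a.s., then
\[
(S_n,W_n)\longrightarrow(\sqrt K\,G'_V,\ G_V)\qquad\hbox{stably in variation.}
\]
On the event where (I) fails, $\|S_n\|\to\infty$ in probability.
\end{theorem}

At the scale $\sqrt n$, condition (I) can be read from the random partition.
The series that appears also gives the size of the error when (I) fails. Put
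\[
\Lambda_n=\sum_{m=1}^n m^{-3/2}\kappa_\mu(R_m),\qquad 1\le n\le\infty.
\]

\begin{theorem}\label{rootn}
Suppose that $\sup_nn\sigma_n^2<\infty$ a.s., as is the case under (K).
\begin{itemize}
\item[(i)] Almost surely,
\[
{\rm(I)}\iff\Lambda_\infty<\infty\iff\sum_n\frac{L_n}{n^{3/2}}<\infty .
\]
For a diffuse $\mu$, these are equivalent to $\sum_{n\geq 1}r_n/\sqrt n<\infty$.
\item[(ii)] If $\Lambda_\infty=\infty$ and $\limsup_nr_{2n}/r_n<1$ a.s., then
$e_n:=\E[\,\|V_n-V\|\,|\,\CG_0]$ satisfies
\[
e_n\asymp\frac{\Lambda_n}{\sqrt n}\quad\hbox{for large }n,
\qquad\frac{\|V_n-V\|}{e_n}\stackrel{P}{\longrightarrow}1.
\]
\end{itemize}
\end{theorem}

If $n\sigma_n^2$ has a finite positive limit, then
$q_{n+1}^2/\sigma_n^2=1-\sigma_{n+1}^2/\sigma_n^2\to0$. This gives the next
corollary.

\begin{cor}
Suppose that $n\sigma_n^2\to H\in(0,\infty)$ a.s. Then $\sqrt n(V_n-V)(f)$
converges a.s.\ conditionally to $\sqrt H\,G_V(f)$ for each bounded Borel $f$.
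The convergence holds in variation if and only if $\sum_nn^{-3/2}L_n<\infty$
a.s.
\end{cor}

The hypothesis is assumption (i) of Theorem 4.3 in \cite{BCL}, with $H>0$. The
fourth moment assumption (ii) of that theorem is not needed.

\begin{example}[Random reinforcement]
Let $q_n=Y_n/(\theta+Y_1+\dots+Y_n)$, where $\theta>0$ and the $Y_n\ge0$ are
i.i.d.\ with $0<\E[Y_1^2]<\infty$. The strong law of large numbers and
summation by parts give
\[
nr_n\to\theta/\E[Y_1],\qquad H=\E[Y_1^2]/\E[Y_1]^2,\qquad K=H-1.
\]
Hence, for every $\mu$, the pair $\sqrt n\,(M_n-V_n,\,V_n-V)$ converges stably in
variation to $(\sqrt{H-1}\,G'_V,\sqrt H\,G_V)$. The second component also
converges a.s.\ conditionally. $\Diamond$
\end{example}

\begin{example}[Beta-GOS]\label{beta}
As in \cite{ACBLG}, let the $q_n$ be independent with laws
${\rm Beta}(\beta,n+\theta-1)$, where $\beta,\theta>0$. Then
$\E[nq_n]=\beta+O(1/n)$, $\E[(nq_n)^2]\to\beta^2+\beta$, and the fourth moments
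of $nq_n$ are bounded. By Kolmogorov's theorems, $H=\beta^2+\beta$,
$K=1-\beta+\beta^2$, and $r_n\asymp n^{-\beta}$ a.s. For $\beta<1$ we have
$R_m\asymp m^{1-\beta}$. Evaluating $\sum_mm^{-3/2}(1\wedge xR_m)$, we find that
the central limit theorems in variation hold
\begin{itemize}
\item for every $\mu$, if $\beta>1/2$;
\item exactly for the discrete $\mu$ with
$\sum_x\mu\{x\}\log(1/\mu\{x\})<\infty$, if $\beta=1/2$;
\item exactly for the discrete $\mu$ with
$\sum_x\mu\{x\}^{1/(2-2\beta)}<\infty$, if $\beta<1/2$.
\end{itemize}
For a diffuse $\mu$, the order of $\|V_n-V\|$ is $n^{-1/2}\log n$ if $\beta=1/2$
and $n^{-\beta}$ if $\beta<1/2$. $\Diamond$
\end{example}

\begin{example}[Other scales]
Let $q_n=(n+1)^{-\alpha}$ with $\alpha>1/2$. Then (L) holds and
$\sigma_n\asymp n^{1/2-\alpha}$. If $\alpha<1$, then $\Phi\le R_\infty<\infty$ by
(\ref{Phibounds}), so $W_n$ converges in variation for every $\mu$. If
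$\alpha>1$, then $\Phi(u)\asymp u$, so $W_n$ converges in variation if and only
if $\rho(\mu)<\infty$. $\Diamond$
\end{example}

\section{Convergence results for a class of functions}\label{S4}

When (I) fails, one may ask on which classes the convergence is still uniform.
Let $\CH$ be a countable class of Borel functions bounded by $1$, and let
$\ell^\infty(\CH)$ carry the supremum norm $\|\cdot\|_\CH$. The class is {\em
$\nu$-pregaussian} if $G_\nu$ has a version with a tight Borel law on
$\ell^\infty(\CH)$. This property, for $\nu=V$, is necessary for a uniform
central limit theorem with a tight limit kernel. We show that it is sufficient
under the sublinearity condition
\begin{itemize}
\item[(S)] $\sigma_0<\infty$ and $\limsup_{u\to\infty}\Phi(wu)/\Phi(u)<w$ for
some $w>1$.
\end{itemize}
Condition (S) holds, in particular, if $\sup_nn\sigma_n^2<\infty$ and
$\limsup_nr_{2n}/r_n<1$ (Lemma \ref{PhiR}). Let $(Z_j)$ be i.i.d.\ with law
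$\mu$ and set, with $\sup\emptyset=0$,
\[
\zeta_j=\delta_{Z_j}-\mu,\qquad b_j=\sup\{t>0:\ \Phi(t^{-2})\ge j\}.
\]

\begin{theorem}\label{class}
For a GOS satisfying (S) a.s., the following are equivalent:
\begin{itemize}
\item[(a)] $\CH$ is a.s.\ $V$-pregaussian.
\item[(b)] For almost every fixed sequence of weights, the series
$\sum_jb_j\zeta_j$ converges in mean for the norm $\|\cdot\|_\CH$.
\end{itemize}
Suppose that they hold. Then, stably in $\ell^\infty(\CH)$, we have $W_n\to G_V$
if (L) holds a.s., $S_n\to\sqrt K\,G_V$ if (K) holds a.s., and
$(S_n,W_n)\to(\sqrt K\,G'_V,G_V)$ if both hold a.s.
\end{theorem}

Condition (b) allows classes that are far from being $\mu$-Donsker.

\begin{example}
Take the weights of Example \ref{beta} with $\beta<1$, so that
$b_j\asymp j^{-1/(2-2\beta)}$. Let $\mu$ be uniform on $[0,1]^d$, $d\ge3$, and
let $\|\cdot\|_\CH$ be the dual bounded Lipschitz norm. Then
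$\E\|\sum_{j\le n}\zeta_j\|_\CH$ is of order $n^{1-1/d}$ \citep{Dud69}. Splitting
the series into dyadic blocks shows that (b) holds if and only if
$1-1/d<1/(2-2\beta)$. Thus the central limit theorems hold in this norm exactly
when $\beta>(d-2)/(2d-2)$. $\Diamond$
\end{example}

\begin{remark}
Condition (S) cannot simply be dropped. If $q_n\equiv0$, then $S_n$ is the
classical empirical process, for which a bounded pregaussian class need not be
Donsker \citep[Chapter 10]{LT}. We do not claim a.s.\ conditional convergence
in Theorem \ref{class}, and we treat the empirical measures only at the scale
$\sqrt n$.
\end{remark}

\section{Proofs}\label{S5}

Given $\CG_0$, a GOS is a GOS with deterministic weights. All our statements
follow from the deterministic case by disintegration and dominated convergence.
{\em From now on the weights are deterministic.} Given $\CG_m$, the sequence
$(X_{m+k})_{k\geq 1}$ is a GOS with base measure $V_m$ and weights
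$(q_{m+k})_{k\geq 1}$. We always use this version of the conditional law.

\subsection{Preliminary lemmas}

Let $A_l=E\setminus\{X_1,\dots,X_l\}$ and $\tau_B=\inf\{k:X_k\in B\}$. On
$\{\tau_B>k\}$ we have $V_k(B)=r_k\mu(B)$. Therefore
\begin{equation}\label{hit}
P(\tau_B\le m)=1-\prod_{k=0}^{m-1}\big(1-r_k\mu(B)\big)\asymp1\wedge R_m\mu(B).
\end{equation}
The first lemma is essentially known; see \cite{BDPR} and \cite{FPS}.

\begin{lemma}\label{basic}
There is a random probability measure $V$ with $\|V_n-V\|\to0$ a.s. If
$r_\infty=0$, then $V$ is a.s.\ discrete. Whenever $V$ is a.s.\ discrete,
$V(A_l)\downarrow0$ a.s.
\end{lemma}

\begin{proof}
Let $r_\infty=0$. The bounded martingales $(V_n\{X_i\})_{n\ge i}$ converge. Their
limits define a subprobability measure $V$ on $\{X_1,X_2,\dots\}$ with
$\E[V(A_l^c)]=\E[V_l(A_l^c)]\ge1-r_l$. So $V$ has mass one, and Scheff\'e's lemma
gives the convergence.

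Let $r_\infty>0$. Then $\sum_k\|V_k-V_{k-1}\|\le2\sum_kq_k<\infty$, and the limit
satisfies $V\ge r_\infty\mu$. If $V$ is discrete, so is $\mu$, and by (\ref{hit})
every atom of $\mu$ is a.s.\ observed. Hence
$\E[V(A_l)]=r_l\E[\mu(A_l)]\to0$.
\end{proof}

Put $D_k=\delta_{X_k}-V_{k-1}$. Since $V_k-V_{k-1}=q_kD_k$, we have, on each
bounded Borel function,
\begin{equation}\label{mart}
S_n=\sum_{k\le n}\frac{1-kq_k}{\sqrt n}\,D_k,\qquad
W_n=-\sum_{k>n}\frac{q_k}{\sigma_n}\,D_k.
\end{equation}
For square summable constants $c_k$, orthogonality of martingale differences
gives
\begin{equation}\label{second}
\E\Big[\Big(\sum_{k>l}c_kD_k(B)\Big)^2\,\Big|\,\CG_l\Big]
\le V_l(B)\sum_{k>l}c_k^2.
\end{equation}

Fix refining finite Borel partitions $\Pi_i$ which generate the Borel
$\sigma$-field $\CE$. They separate points, so the largest mass that a diffuse
finite measure gives to a cell tends to zero. Consequently, for a signed
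measure $T$, a finite (possibly empty) set $F$ and a probability measure $\nu$,
\begin{equation}\label{cells}
\sum_{\substack{B\in\Pi_i\\ B\cap F=\emptyset}}|T(B)|\uparrow|T|(F^c),\quad
\sum_{B\in\Pi_i}\sqrt{\nu(B)}\uparrow\rho(\nu),\quad
\sum_{B\in\Pi_i}1\wedge u\nu(B)\uparrow\kappa_\nu(u).
\end{equation}
The next inequality, of Efron--Stein type, takes the place of independence
between the cells.

\begin{lemma}\label{var}
For each cell $B$ of a finite Borel partition, let $\Psi_B$ be a square
integrable function of $(I_B(X_k))_{k\ge1}$. Then
$\Var[\sum_B\Psi_B]\le2\sum_B\Var[\Psi_B]$. In particular, if
$0\le\Psi_B\le1$, the variance of the sum is at most twice its mean.
\end{lemma}

\begin{proof}
The variable $V_k(B)$ is a function of $I_B(X_1),\dots,I_B(X_k)$. Hence the same
is true of $\E[\Psi_B|\CG_k]$, and
\[
\E[\Psi_B|\CG_k]-\E[\Psi_B|\CG_{k-1}]=d_BD_k(B)
\]
for some $\CG_{k-1}$-measurable $d_B$. With $y_B=V_{k-1}(B)$, the conditional
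variance of $\sum_Bd_BD_k(B)$ is
\[
\frac12\sum_{B\ne B'}y_By_{B'}(d_B-d_{B'})^2\le2\sum_By_B(1-y_B)d_B^2.
\]
The right side is twice the sum of the conditional variances of the terms. Take
expectations and sum over $k$.
\end{proof}

The following lemma explains the role of $\Phi$. Its lower bound refines the
Laplace transform recursion of \cite{Sid}. Its upper bound uses the moment
duality familiar from coalescent theory; see \cite{BLG}.

\begin{lemma}\label{dual}
If $\sigma_0<\infty$, then, uniformly in $B\in\CE$ and $u\ge1$,
\[
\E[1\wedge uV(B)]\asymp1\wedge\Phi(u)\mu(B).
\]
Consequently $\E[\kappa_V(u)]\asymp\kappa_\mu(\Phi(u))$.
\end{lemma}

\begin{proof}
Put $x=\mu(B)$. With $y=V_{k-1}(B)$ and $q=q_k$,
\[
\E[e^{-uV_k(B)}|\CG_{k-1}]=e^{-u(1-q)y}\big(1-y(1-e^{-uq})\big)\le e^{-y\phi_k(u)}.
\]
Iteration gives $\E[e^{-uV(B)}]\le e^{-x\Phi(u)}$. The lower bound follows,
because $\frac12(1\wedge z)\le1-e^{-z}\le1\wedge z$ for $z\geq 0$.

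For an integer $m\ge1$, the binomial formula gives
\[
\E[(1-V_k(B))^m|\CG_{k-1}]=
\sum_{i=0}^m\binom mi q^i(1-q)^{m-i}(1-y)^{m-i+I_{\{i>0\}}}.
\]
Thus $\E[(1-V_n(B))^m]=\E[(1-x)^{J_0}]$, where $J_n,\dots,J_0$ is the following
Markov chain: $J_n=m$ and $J_{k-1}=J_k-i+I_{\{i>0\}}$, with $i$ drawn from the
binomial law with parameters $(J_k,q_k)$. For integers $j\ge1$ we have
$e^{-qj}-(1-q)^j\le jq^2/2$ and $\phi_k(j)\ge(1-q)j$. So
\[
\E[J_{k-1}|J_k]=(1-q_k)J_k+1-(1-q_k)^{J_k}\le\lambda_k\phi_k(J_k),\qquad
\lambda_k=1+\frac{q_k^2}{2(1-q_k)}.
\]
By concavity, $\E[J_{k-1}]\le\lambda_k\phi_k(\E[J_k])$, and
$\phi_k(\lambda v)\le\lambda\phi_k(v)$ for $\lambda\ge1$. It follows that
$\E[J_0]\le C\,\phi_1\circ\dots\circ\phi_n(m)$ with $C=\prod_k\lambda_k<\infty$.
Using $1-(1-x)^{J_0}\le xJ_0$ and letting $n\to\infty$, we get
\[
\tfrac12\E[1\wedge mV(B)]\le\E[1-(1-V(B))^m]\le1\wedge Cx\Phi(m).
\]
Take $m=\lceil u\rceil$, for which $\Phi(m)\le2\Phi(u)$. The last assertion
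follows from (\ref{cells}).
\end{proof}

\begin{lemma}\label{cond}
Let $\sigma_0<\infty$, $B\in\CE$, $y=V_n(B)$ and $u>0$. Then
\begin{equation}\label{trunc}
\frac{1\wedge uy}{2+u\sigma_n^2}\le\E[1\wedge uV(B)\,|\,\CG_n]\le1\wedge uy,
\end{equation}
\begin{equation}\label{root}
\E[\,|V(B)-y|\,|\,\CG_n]\le\sigma_n\sqrt y\wedge2y
\le\sqrt5\,\sigma_n\,\E[\sqrt{V(B)}\,|\,\CG_n].
\end{equation}
\end{lemma}

\begin{proof}
Work given $\CG_n$, with $y>0$. By (\ref{second}), $\Theta=V(B)$ has mean $y$ and
variance at most $\sigma_n^2y$. This proves the upper bound in (\ref{trunc}) and
the first inequality in (\ref{root}). By the Cauchy--Schwarz inequality,
$y^2\le\E[\Theta/(1+u\Theta)]\,\E[\Theta(1+u\Theta)]$. Hence
\[
\E[1\wedge u\Theta]\ge\frac{uy}{1+uy+u\sigma_n^2}\ge\frac{1\wedge uy}{2+u\sigma_n^2}.
\]
By H\"older's inequality, $y^3\le\E[\sqrt\Theta]^2\,\E[\Theta^2]$, so that
$\E[\sqrt\Theta]^2\ge y^2/(y+\sigma_n^2)$. It remains to note that
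$(\sigma_n^2y\wedge4y^2)(y+\sigma_n^2)\le5\sigma_n^2y^2$.
\end{proof}

Since $(r_k)$ is nonincreasing, we have $mr_m\le R_m$, and summation by parts
shows that
\begin{equation}\label{abel}
\sum_{k\le j}z_k\le Cj\ \hbox{ for all }j\le m
\quad\Longrightarrow\quad\sum_{k\le m}z_kr_{k-1}\le CR_m.
\end{equation}

\begin{lemma}\label{PhiR}
Condition (K) implies $\sup_nn\sigma_n^2<\infty$. The latter implies
$\Phi(m)\asymp R_m$ and, together with $\limsup_nr_{2n}/r_n<1$, it implies (S).
\end{lemma}

\begin{proof}
Under (K), $\sum_{k\le n}k^2q_k^2=O(n)$. Summing over dyadic blocks, this gives
$\sigma_n^2=O(1/n)$. Conversely, $\sigma_n^2=O(1/n)$ gives
$\sum_{k\le n}k^2q_k^2\le\sum_{j<n}(2j+1)\sigma_j^2=O(n)$.

By (\ref{Phibounds}), $\Phi(m)\le2R_m$. For the reverse inequality, put
$v_k=\lim_n\phi_{k+1}\circ\dots\circ\phi_n(m)$. Then $v_0=\Phi(m)$ and
$v_{k-1}=\phi_k(v_k)$. Choose $\eps\in(0,1]$ with $\eps k\sigma_k^2\le1$ for all
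$k$. For $1\le k\le m$, replace the argument $m$ by $\eps k$ and use
(\ref{phibounds}) to get $v_k\ge\eps k-(\eps k)^2\sigma_k^2/2\ge\eps k/2$.
Telescoping $r_kv_k$, we obtain
\[
\Phi(m)=r_mv_m+\sum_{k\le m}r_{k-1}(1-e^{-q_kv_k})
\ge\frac\eps4\Big(mr_m+\sum_{k\le m}r_{k-1}(1\wedge kq_k)\Big).
\]
On the other hand, $R_m=mr_m+\sum_{k\le m}r_{k-1}kq_k$. For $w\ge1$ and $z\geq0$
we have $z\le w(1\wedge z)+z^2/w$. Hence, by (\ref{abel}),
$R_m\le4w\Phi(m)/\eps+CR_m/w$. A large $w$ gives $R_m\le C\Phi(m)$.

Finally, let $\limsup_nr_{2n}/r_n<\vartheta<1$. If $\Phi$ is bounded, (S) is
clear. Otherwise $R_n\to\infty$ and
$R_{2n}\le2\sum_{k<n}r_{2k}\le C+2\vartheta R_n$. Thus
$\limsup_u\Phi(2^iu)/\Phi(u)\le C(2\vartheta)^i$, which is less than $2^i$ for
large $i$.
\end{proof}

We now turn to finite dimensional convergence. Write
$\Var_\nu f=\nu(f^2)-\nu(f)^2$ and $\chi(\nu,h)=\nu(e^{i(h-\nu(h))})$. Put
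$\eta_m=\E[\,\|V-V_m\|\,|\,\CG_m]$. By Theorem \ref{hunt}, $\eta_m\to0$ a.s.

\begin{lemma}\label{fidi}
For Borel functions $h_k$ with $\sum_k\|h_k\|_\infty^2<\infty$,
\begin{equation}\label{chf}
\Big|\,\E\Big[\exp\Big(i\sum_{k>m}D_k(h_k)\Big)\Big|\,\CG_m\Big]
-\prod_{k>m}\chi(V_m,h_k)\Big|\le4\eta_m\sum_{k>m}\|h_k\|_\infty^2.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] Under (L), outside a single null set, the conditional law of $W_n(f)$
given $\CG_n$ tends to $\CN(0,\Var_Vf)$ for every bounded Borel $f$.
\item[(ii)] Under (K) and (L), if $f,f'$ are bounded and
$\CG_l\otimes\CE$-measurable, then $S_n(f)+W_n(f')$ converges stably to
$\CN(0,K\Var_Vf+\Var_Vf')$. Condition (K) is not needed if $f=0$, and (L) is not
needed if $f'=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi(z)=e^{iz}-1-iz$, so that $\chi(\nu,h)=1+\nu(\psi(h-\nu(h)))$. From
$|\psi(z)|\le z^2/2$ and $|\psi'(z)|\le|z|$ we get
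$|\chi(\nu,h)-\chi(\nu',h)|\le4\|h\|_\infty^2\|\nu-\nu'\|$. For $k\ge m$, set
\[
Q_k=\exp\Big(i\sum_{m<j\le k}D_j(h_j)\Big)\prod_{j>k}\chi(V_m,h_j).
\]
Then $|\E[Q_k-Q_{k-1}|\CG_{k-1}]|\le4\|h_k\|_\infty^2\|V_{k-1}-V_m\|$. By
Jensen's inequality and (\ref{cells}),
$\E[\,\|V_{k-1}-V_m\|\,|\,\CG_m]\le\eta_m$. Summing over $k$ proves (\ref{chf}).
With our version of the conditional law, it holds for all $(h_k)$
simultaneously, and so also for $\CG_m$-measurable ones.

By Taylor's formula, if $\sum_k\|h_k\|_\infty^2$ stays bounded and
$\sup_k\|h_k\|_\infty\to0$, then
\[
\prod_k\chi(\nu,h_k)-\exp\Big(-\frac12\sum_k\Var_\nu h_k\Big)\longrightarrow0
\qquad\hbox{uniformly in }\nu.
\]
The coefficients in (\ref{mart}) tend to zero uniformly in $k$. Indeed, under
(L), $\sup_{k>n}q_k/\sigma_n\le\sup_{k>n}q_k/\sigma_{k-1}\to0$. Under (K),
$(1-nq_n)^2=o(n)$, whence $\max_{k\le n}(1-kq_k)^2=o(n)$. Assertion (i) now
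follows from (\ref{chf}) with $m=n$.

For (ii), let $\xi$ be bounded and $\CG_{m_0}$-measurable, and let
$m\ge m_0\vee l$. The terms with $k\le m$ in (\ref{mart}) vanish as
$n\to\infty$. Hence, for real $t$,
\[
\limsup_n\Big|\E\big[\xi e^{it(S_n(f)+W_n(f'))}\big]
-\E\big[\xi e^{-t^2(K\Var_{V_m}f+\Var_{V_m}f')/2}\big]\Big|\le C\,\E[\eta_m],
\]
with $C$ independent of $m$. Let $m\to\infty$. A general bounded $\xi$ is handled
by conditioning on $\bigvee_m\CG_m$ and approximating in $L^1$.
\end{proof}

To treat the two processes together, let $(T_n,t_n)$ denote either
$(W_n,\sigma_n)$, with (L) assumed, or $(S_n,n^{-1/2})$, with (K) assumed. Write
(\ref{mart}) as $T_n=\sum_kc_{n,k}D_k$, where $\sum_kc_{n,k}^2\le C$.

\begin{lemma}\label{tail}
For $B\in\CE$ and $t_n\le t\le1$,
\begin{align}
P(|T_n(B)|>t)&\le C\,\big(1\wedge\Phi(t^{-2})\mu(B)\big),\label{t1}\\
\E[\,|T_n(B)|\wedge t_n]&\le C\,t_n\big(1\wedge\Phi(t_n^{-2})\mu(B)\big).\label{t2}
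\end{align}
Furthermore, for each $l$,
\begin{equation}\label{t3}
\limsup_n\,\sup_i\sum_{B\in\Pi_i}\E[T_n(B)^2I_{\{\tau_B>l\}}]\le C\,\E[V(A_l)].
\end{equation}
\end{lemma}

\begin{proof}
Let $T_n=W_n$ and $y=V_n(B)$. By (\ref{second}) and (\ref{root}),
\[
P(|W_n(B)|>t\,|\,\CG_n)\le1\wedge t^{-2}y,\qquad
\E[\,|W_n(B)|\wedge t_n\,|\,\CG_n]\le2t_n(1\wedge t_n^{-2}y).
\]
Since $t^{-2}\sigma_n^2\le1$, (\ref{trunc}) and Lemma \ref{dual} give (\ref{t1})
and (\ref{t2}).

Let $T_n=S_n$, $x=\mu(B)$ and $m=\lceil t^{-2}\rceil\le n$. By Lemma \ref{PhiR},
it suffices for (\ref{t1}) to bound the probability by $CxR_m$. By (K),
$\sum_{k\le j}|1-kq_k|\le C_1j$ for all $j$. On $\{\tau_B>m\}$, (\ref{abel}) gives
\[
\Big|\sum_{k\le m}c_{n,k}D_k(B)\Big|\le x\sum_{k\le m}|c_{n,k}|r_{k-1}
\le C_1xR_m\,t.
\]
We may assume $C_1xR_m\le1/2$, since otherwise the bound is trivial. Then
(\ref{hit}), (\ref{second}) and Chebyshev's inequality give
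\[
P(|S_n(B)|>t)\le P(\tau_B\le m)+Ct^{-2}r_mx\le CxR_m.
\]
On $\{\tau_B>n\}$ we have $S_n(B)=-\sqrt n\,r_nx$. Therefore
$\E[1\wedge\sqrt n|S_n(B)|]\le xR_n+nr_nx\le2xR_n$, which gives (\ref{t2}).

Finally, on $\{\tau_B>l\}$ we have $B\subset A_l$ and $|D_k(B)|\le\mu(B)$ for
$k\le l$. By (\ref{second}), the sum in (\ref{t3}) is at most
$(\sum_{k\le l}|c_{n,k}|)^2+C\,\E[V_l(A_l)]$. The first term tends to zero, and
$\E[V_l(A_l)]=\E[V(A_l)]$.
\end{proof}

\subsection{Proofs of Section \ref{S3}}

\begin{proof}[Proof of Theorem \ref{pred}]
(i) For $z\in[0,1]$ we have
$\int_1^\infty(1\wedge uz)u^{-3/2}{\rm d}u=4\sqrt z-2z\asymp\sqrt z$. By
(\ref{cells}) and Lemma \ref{dual},
\begin{equation}\label{Erho}
\E[\rho(V)]\asymp\int_1^\infty\kappa_\mu(\Phi(u))\,u^{-3/2}\,{\rm d}u.
\end{equation}
By Lemma \ref{var}, the variables $\sum_{B\in\Pi_i}\sqrt{V(B)}$, which increase
to $\rho(V)$, have variance at most $2$. So $\rho(V)=\infty$ a.s.\ whenever
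$\E[\rho(V)]=\infty$.

(ii) Sufficiency is Lemma \ref{fidi}(i). For necessity, take $B$ with
$0<\mu(B)<1$. From (\ref{rule}),
\[
\E[V(B)(1-V(B))]=\mu(B)(1-\mu(B))\prod_k(1-q_k^2)>0.
\]
We can thus fix $\omega$ such that $0<V(B)<1$, $\eta_n\to0$, and the conditional
law of $W_n(B)$ tends to a Gaussian law. By (\ref{chf}), the same limit is
attained by $\sum_{k>n}(q_k/\sigma_n)(V_n(B)-\xi_{n,k})$, where the $\xi_{n,k}$
are independent Bernoulli variables with mean $V_n(B)$. Suppose that
$q_{n+1}/\sigma_n\to c>0$ along a subsequence. Then the first term converges to
a nondegenerate two-point law. The sum of the other terms is independent of it
and has variance at most $1$, so it is tight. Hence a Gaussian law has a
two-point convolution factor, contrary to Cram\'er's decomposition theorem.

(iii) For each $i$ we have $\|W_n\|\ge\sum_{B\in\Pi_i}|W_n(B)|$. By Lemma
\ref{fidi}, this sum converges in law to $\sum_{B\in\Pi_i}|G_V(B)|$. We can
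realize $G_V(B)$ as $\sqrt{V(B)}\gamma_B-V(B)\bar\gamma$, with i.i.d.\ standard
Gaussian $\gamma_B$ and $\bar\gamma=\sum_B\sqrt{V(B)}\gamma_B$. The limit is then
at least $\sum_B\sqrt{V(B)}|\gamma_B|-|\bar\gamma|$. Given $V$, the last sum has
variance at most $1$, and its mean tends to $\sqrt{2/\pi}\,\rho(V)=\infty$ as
$i\to\infty$. This proves (iii).

In the main assertion, necessity follows from (i) and (ii). Assume now (L) and
(I), and put $\rho_l=\sum_{x\in A_l}\sqrt{V\{x\}}$. By (\ref{Erho}) and Lemma
\ref{basic}, $\rho_l$ is integrable and $\rho_l\downarrow0$ a.s. For $n\ge l$, sum
(\ref{root}) over the cells of $\Pi_i$ contained in $A_l$, a
$\CG_l$-measurable collection. Letting $i\to\infty$, we obtain
\[
\E[\,|W_n|(A_l)\,|\,\CG_n]\le\sqrt5\,\E[\rho_l\,|\,\CG_n]
\stackrel{a.s.}{\longrightarrow}\sqrt5\,\rho_l\qquad(n\to\infty).
\]
Also $\E[\,|G_V|(A_l)\,|\,\mathcal A]\le\rho_l$. By Lemma \ref{fidi}(i) and the
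Cram\'er--Wold device, the conditional law of the restriction of $W_n$ to the
finite set $A_l^c$ converges a.s.\ to that of the restriction of $G_V$. So, for a
test function $g$ with Lipschitz constant $1$,
\[
\limsup_n\big|\E[g(W_n)|\CG_n]-\E[g(G_V)|\mathcal A]\big|\le(1+\sqrt5)\rho_l
\quad\hbox{a.s.}
\]
Let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{emp}]
Assume (I), which is equivalent to
$\int_0^1\kappa_\mu(\Phi(t^{-2}))\,{\rm d}t<\infty$. Formula (\ref{Erho}) and its
consequences use only $\sigma_0<\infty$, so $\rho(V)<\infty$ a.s. For
$t_n\le\delta\le1$ and real $z$,
\[
|z|\le|z|\wedge t_n+\int_{t_n}^\delta I_{\{|z|>t\}}\,{\rm d}t+z^2/\delta.
\]
Apply this to $z=T_n(B)I_{\{\tau_B>l\}}$ and sum over $B\in\Pi_i$. Lemma
\ref{tail}, (\ref{cells}) and the monotonicity of $\kappa_\mu\circ\Phi$ yield
\[
\limsup_n\E[\,|T_n|(A_l)]\le C\int_0^\delta\kappa_\mu(\Phi(t^{-2}))\,{\rm d}t
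+\frac C\delta\,\E[V(A_l)].
\]
By Lemma \ref{basic}, the right side vanishes as $l\to\infty$ and then
$\delta\to0$. Likewise $\E[\,|G_V|(A_l)]\le\E[\rho_l]\to0$. It is therefore
enough to prove the convergence of the restrictions to $A_l^c$. Apply Lemma
\ref{fidi}(ii) to linear combinations of $I_{\{X_1\}},\dots,I_{\{X_l\}}$. It shows
that the masses given by $S_n$ and $W_n$ to $X_1,\dots,X_l$ converge stably, and
jointly when both (K) and (L) hold. Theorem \ref{cara} allows the test function
to depend on the locations $X_1,\dots,X_l$, which proves the convergence
assertions. The same argument gives the stable convergence of $W_n$ under (L)
and (I) alone.

If $K=0$, then $\frac1n\sum_{k\le n}kq_k\to1$, so $\sum_{k\le n}q_k\sim\log n$.
Thus $\Phi(n)\le2R_n=n^{o(1)}$ and (I) holds. Hence $K>0$ when (I) fails, and the
proof of Theorem \ref{pred}(iii) applies to $S_n/\sqrt K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rootn}]
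(i) By Lemma \ref{PhiR} and the concavity of $\kappa_\mu$, (I) is equivalent to
$\Lambda_\infty<\infty$. Put $\Psi_B=\frac13\sum_{m\ge\tau_B}m^{-3/2}\in[0,1]$.
Then $\sum_{B\in\Pi_i}\Psi_B\uparrow\frac13\sum_mm^{-3/2}L_m$. By (\ref{hit}), the
mean of this limit is of order $\Lambda_\infty$. By Lemma \ref{var} and
Chebyshev's inequality, the limit is a.s.\ infinite when its mean is. For a
diffuse $\mu$,
$\Lambda_\infty=\sum_mm^{-3/2}R_m\asymp\sum_{k\ge0}r_k/\sqrt{k+1}$.

(ii) Put $\psi_n(y)=\sqrt y\wedge\sqrt n\,y$. We claim that, for large $n$ and
$y=V_n(B)$,
\begin{equation}\label{two}
c\,(1-y)\psi_n(y)\le\sqrt n\,\E[\,|V(B)-y|\,|\,\CG_n]\le C\psi_n(y).
\end{equation}
The upper bound is contained in (\ref{root}). For the lower bound, the
assumptions give $c\le\sum_{n<k\le2n}q_k\le\sqrt n\sigma_n\le C$, and so
$r_{2n}/r_n\ge c$. The indices with $q_k>w/n$ contribute at most $n\sigma_n^2/w$
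to this sum. For a large fixed $w$, the set $F=\{k\in(n,2n]:q_k\le w/n\}$ thus
satisfies $\sum_Fq_k\ge c$, whence $\sum_Fq_k^2\ge c/n$.

Work given $\CG_n$. Put $a=w/n+\sigma_n\sqrt{2y}$ and $\Delta_k=V_k(B)-y$. The
convex function $h(z)=\sqrt{a^2+z^2}-a$ satisfies $h(z)\le|z|$, and
$h''\ge1/(12a)$ on $[-2a,2a]$. For $k\in F$ we have
\[
|\Delta_k-\Delta_{k-1}|\le a,\qquad
\Var[\Delta_k|\CG_{k-1}]\ge cq_k^2y(1-y),\qquad
P(|\Delta_{k-1}|\le a)\ge\tfrac12.
\]
The second inequality holds because $V_{k-1}\ge(r_{2n}/r_n)V_n$, and the third
follows from (\ref{second}). By Taylor's formula,
$\E[h(\Delta_k)-h(\Delta_{k-1})]\ge cq_k^2y(1-y)/a$ for $k\in F$. For the other
$k>n$, this expectation is nonnegative. Hence
\[
\E|V(B)-y|\ge\frac{c\,y(1-y)}{na}\ge\frac{c\,y(1-y)}{1+\sqrt{ny}},
\]
which proves (\ref{two}).

For $y\in[0,1]$ we have $\psi_n(y)\asymp\sum_{m\le n}m^{-3/2}(1\wedge my)$. For
$m\le n$, (\ref{trunc}) and Lemmas \ref{dual} and \ref{PhiR} give
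$\E[1\wedge mV_n(B)]\asymp1\wedge R_m\mu(B)$. Sum (\ref{two}) over $B\in\Pi_i$,
use $\sum_BV_n(B)\psi_n(V_n(B))\le1$, take expectations and let $i\to\infty$. We
find
\[
c\Lambda_n-C\le\sqrt n\,e_n\le C\Lambda_n.
\]
As $\Lambda_n\to\infty$, the first assertion follows. Finally, Lemma \ref{var},
(\ref{second}) and (\ref{cells}) give
$\Var[\,\|V_n-V\|\,]\le2\sigma_n^2=o(e_n^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{class}}

If $\Phi$ is bounded, then (I) holds and only finitely many $b_j$ are nonzero.
So (a) and (b) both hold, and the convergences hold even in variation.

Assume that $\Phi$ is unbounded, and define $u_i\ge1$ by $\Phi(u_i)=2^i$ for
$i\ge0$. Note that
\begin{equation}\label{countb}
\#\{j:b_j\ge t\}=\lfloor\Phi(t^{-2})\rfloor.
\end{equation}
Iterating (S), we see that $\limsup_u\Phi(wu)/(w\Phi(u))$ can be made arbitrarily
small by the choice of $w$. Also $\Phi(u)/u\to0$, so $r_\infty=0$ by
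(\ref{Phibounds}).

\medskip\noindent{\bf Step 1: separating the partition from the tags.}
We use a standard construction for species sampling sequences \citep{Pit}. Let
$(U_n)$ be a GOS with the same weights and with Lebesgue measure on $[0,1]$ as
base measure. Mark the objects attached to it with a tilde, and let
$U_1^*,U_2^*,\dots$ be its distinct values in order of appearance. There are
infinitely many of them, since new values appear independently with
probabilities $r_{k-1}$ and $R_m\ge\Phi(m)/2\to\infty$. Take $(Z_j)$ independent
of $(U_n)$ and set $X_n=Z_j$ when $U_n=U_j^*$. Then $(X_n)$ follows (\ref{rule}),
so we may work with this realization. With $p_j=\tilde V\{U_j^*\}$ and
$a_{n,j}=\tilde T_n\{U_j^*\}$, we have
\begin{equation}\label{lift}
V=\sum_jp_j\delta_{Z_j},\qquad T_n=\sum_ja_{n,j}\zeta_j.
\end{equation}
The coefficients are absolutely summable and independent of $(\zeta_j)$.

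By Lemmas \ref{dual} and \ref{var}, $\kappa_{\tilde V}(u)=\sum_j1\wedge up_j$ has
mean of order $\Phi(u)$ and variance at most twice its mean. Apply Chebyshev's
inequality and the Borel--Cantelli lemma at the points $u_i$, and use
monotonicity between them. This gives, a.s.,
\begin{equation}\label{askappa}
c\,\Phi(u)\le\kappa_{\tilde V}(u)\le C\Phi(u)\qquad\hbox{for all large }u.
\end{equation}
Now $\kappa_{\tilde V}(u)\le\#\{j:p_j\ge1/(wu)\}+\kappa_{\tilde V}(wu)/w$. By (S),
we can choose $w$ so that the last term is eventually at most $c\,\Phi(u)/2$.
Therefore, a.s.,
\begin{equation}\label{countp}
\#\{j:\sqrt{wp_j}\ge t\}\ge c\,\Phi(t^{-2})\qquad\hbox{for all small }t.
\end{equation}

\medskip\noindent{\bf Step 2: a norm on the coefficients.}
Let $(\varepsilon_j)$ be independent symmetric signs, independent of $(Z_j)$. For
a real sequence $a$ tending to zero, put
\[
N(a)=\sup_J\E\Big\|\sum_{j\le J}\varepsilon_ja_j\zeta_j\Big\|_\CH.
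\]
The functional $N$ is subadditive, homogeneous and invariant under
rearrangements, and $N(a)\le2\sum_j|a_j|$. By Theorem \ref{sym}, it is
nondecreasing in each $|a_j|$, and
$\frac12N(a)\le\E\|\sum_ja_j\zeta_j\|_\CH\le2N(a)$ for absolutely summable $a$.
Hence $\sum_ja_j\zeta_j$ converges in mean if and only if
$N((a_j)_{j>J})\to0$ as $J\to\infty$. This is in turn equivalent to
$N(|a|\wedge\eps)\to0$ as $\eps\to0$. Call such a sequence {\em admissible}.

Let $\lambda$ be a positive integer. If
$\#\{j:|a_j|>t\}\le\lambda\,\#\{j:|a'_j|\ge t\}$ for all $t\in(0,\eps]$, then
\begin{equation}\label{compare}
N(|a|\wedge\eps)\le\lambda\,N(|a'|\wedge\eps).
\end{equation}
Indeed, the decreasing rearrangement of $|a|\wedge\eps$ is dominated by that of
$\lambda$ disjoint copies of $|a'|\wedge\eps$.

\medskip\noindent{\bf Step 3: (a) implies (b).}
Apply Theorem \ref{IN}, given $(U_n)$ and $(Z_j)$, to the series (\ref{bridge})
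for $V$. The space is the closed linear span of its terms and of the support of
the tight Gaussian law, and the functionals are the finite combinations of
coordinates. The series thus converges a.s. Since
$\bar\gamma=\sum_j\sqrt{p_j}\gamma_j$ converges, so does
$\sum_j\sqrt{p_j}\gamma_j\zeta_j$.

By Fubini's theorem, we can fix $(p_j)$ satisfying (\ref{countp}) for which the
last series converges a.s. By the Efron--Stein inequality,
$\|\sum_{J<j\le J'}\sqrt{p_j}\gamma_j\zeta_j\|_\CH$ has variance at most
$8\sum_{j>J}p_j$. These norms tend to zero in probability, hence also in mean. By
Jensen's inequality applied to the $|\gamma_j|$, the sequence $(\sqrt{p_j})$ is
admissible. By (\ref{countb}), (\ref{countp}) and (\ref{compare}), so is $b$.

\medskip\noindent{\bf Step 4: (b) implies (a).}
Given $(p_j)$, the number $\#\{j:\sqrt{p_j}|\gamma_j|>u^{-1/2}\}$ is a sum of
independent indicators with mean at most $\kappa_{\tilde V}(u)$. By
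(\ref{askappa}) and the Borel--Cantelli argument used for it, this number is
a.s.\ at most $C\Phi(u)$ for all large $u$. By (\ref{countb}) and (\ref{compare}),
$(\sqrt{p_j}\gamma_j)$ is a.s.\ admissible. Hence the series
\begin{equation}\label{GV}
G_V=\sum_j(\sqrt{p_j}\gamma_j-p_j\bar\gamma)\,\zeta_j
=\sum_jG_{\tilde V}\{U_j^*\}\,\zeta_j
\end{equation}
converges in probability in $\ell^\infty(\CH)$, and so a.s.\ along a subsequence.
Given $(U_n)$ and $(Z_j)$, the limit lies in the separable closed span of the
$\zeta_j$ and is a $V$-Brownian bridge. This proves (a).

\medskip\noindent{\bf Step 5: the species observed late are negligible.}
Assume (b). We show that, for every $\delta>0$,
\begin{equation}\label{late}
\lim_l\,\limsup_n\,
P\Big(\Big\|\sum_{j>\tilde L_l}a_{n,j}\zeta_j\Big\|_\CH>\delta\Big)=0.
\end{equation}
Let $t_n\le\eps\le u_0^{-1/2}$ and let $\lambda$ be a large integer. For
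$t\in[t_n,1]$, the number of cells $B$ with $|\tilde T_n(B)|>t$, in any of the
partitions of $[0,1]$, has mean and variance at most $C\Phi(t^{-2})$. This
follows from (\ref{t1}) and Lemma \ref{var}. As the partitions are refined, the
lower limit of this number is at least $\#\{j:|a_{n,j}|>t\}$. By Chebyshev's
inequality and Fatou's lemma,
\[
P\big(\#\{j:|a_{n,j}|>t\}>\lambda\Phi(t^{-2})\big)\le\frac C{\lambda^2\Phi(t^{-2})}.
\]
Use this at $t=t_n$ and at the points $t=u_i^{-1/2}\ge t_n$. Use also (\ref{t2}),
with Fatou's lemma and Markov's inequality. With probability at least
$1-C/\lambda$, we get
\begin{equation}\label{good}
\begin{split}
&\#\{j:|a_{n,j}|>t\}\le2\lambda\Phi(t^{-2})\quad\hbox{for all }t\in[t_n,\eps],\\
&\textstyle\sum_j|a_{n,j}|\wedge t_n\le\lambda t_n\Phi(t_n^{-2}).
\end{split}
\end{equation}
By (\ref{t3}) and Fatou's lemma,
$\limsup_n\E[\sum_{j>\tilde L_l}a_{n,j}^2]\le Cr_l$. So, outside a further event
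of probability at most $Cr_l/\eps^2+o(1)$, the sequence
$a=(|a_{n,j}|)_{j>\tilde L_l}$ is bounded by $\eps$.

On the remaining event, write $a=a'+a''$, where $a'$ keeps the entries larger
than $t_n$. By (\ref{good}), (\ref{countb}) and (\ref{compare}),
$N(a')\le4\lambda N(b\wedge\eps)$. Put $J=\lfloor\Phi(t_n^{-2})\rfloor\geq 1$. The
entries of $a''$ lie in $[0,t_n]$, and their sum is at most $2\lambda Jt_n$. Each
finite section of $a''$ is therefore a convex combination of sequences with at
most $2\lambda J$ entries equal to $t_n$ and the others equal to zero. Since
$b_j\wedge\eps\ge t_n$ for $j\le J$, we get $N(a'')\le2\lambda N(b\wedge\eps)$.

Condition on $(U_n)$ and use Markov's inequality. The upper limit in $n$ in
(\ref{late}) is then at most
\[
\frac C\lambda+\frac{Cr_l}{\eps^2}+\frac{12\lambda}{\delta}\,N(b\wedge\eps).
\]
Let $l\to\infty$, then $\eps\to0$, and then $\lambda\to\infty$. This proves
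(\ref{late}).

\medskip\noindent{\bf Step 6: conclusion.}
Fix $l$ and apply Lemma \ref{fidi}(ii) to $(U_n)$. The vectors
$(\tilde S_n\{U_j^*\})_{j\le\tilde L_l}$ and
$(\tilde W_n\{U_j^*\})_{j\le\tilde L_l}$ converge stably, under (K) and (L)
respectively, to the corresponding values of $\sqrt K\,G'_{\tilde V}$ and
$G_{\tilde V}$. The convergence is joint when both conditions hold. By Theorem
\ref{cara}, the sums over $j\le\tilde L_l$ in the series (\ref{lift}) for $S_n$
and $W_n$ converge stably to the corresponding partial sums of the series
(\ref{GV}) for $\sqrt K\,G'_V$ and $G_V$. The remainders are negligible as
$l\to\infty$, by (\ref{late}) and Step 4. \qed

\appendix
\section{Appendix}

These are the classical results invoked in Section \ref{S5}.

\begin{theorem}[{\citealp[Theorem 2]{BD}}]\label{hunt}
If $\xi_n\to0$ a.s.\ and $\sup_n|\xi_n|$ is integrable, then
$\E[\xi_n|\CG_n]\to0$ a.s.\ for every filtration $(\CG_n)$.
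\end{theorem}

\begin{theorem}[{\citealp[Chapter 3]{HL}}]\label{cara}
If $\xi_n\to\xi$ stably in $\mathbb R^d$, then
$\E[g(\cdot,\xi_n)]\to\E[g(\cdot,\xi)]$ for every bounded measurable function $g$
on $\Omega\times\mathbb R^d$ which is continuous in its second argument.
\end{theorem}

\begin{theorem}[{\citealp[Theorem 4.4 and Lemma 6.3]{LT}}]\label{sym}
Let $\xi_1,\dots,\xi_J$ be independent, centered, bounded processes indexed by a
countable set $\CH$. Let $\varepsilon_j$ be independent symmetric signs,
independent of the processes, and let $|\alpha_j|\le1$. Then
\[
\textstyle\E\|\sum_j\alpha_j\varepsilon_j\xi_j\|_\CH\le\E\|\sum_j\varepsilon_j\xi_j\|_\CH
\]
and
\[
\textstyle\frac12\E\|\sum_j\varepsilon_j\xi_j\|_\CH\le\E\|\sum_j\xi_j\|_\CH
\le2\E\|\sum_j\varepsilon_j\xi_j\|_\CH.
\]
\end{theorem}

\begin{theorem}[{It\^o--Nisio; \citealp[Theorem 2.1.1]{KW}}]\label{IN}
Let $(\xi_j)$ be independent symmetric random elements of a separable Banach
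space, and let $\mathcal D$ be a linear subspace of the dual which separates
points. Suppose that there is a random element $\xi$ such that
$\sum_{j\le n}x'(\xi_j)\to x'(\xi)$ in law for all $x'\in\mathcal D$. Then
$\sum_j\xi_j$ converges a.s.
\end{theorem}

\begin{thebibliography}{99}

\bibitem[Airoldi et al.(2014)]{ACBLG}
Airoldi, E.M., Costa, T., Bassetti, F., Leisen, F. and Guindani, M. (2014).
Generalized species sampling priors with latent Beta reinforcements.
{\em J. Amer. Statist. Assoc.} 109, 1466--1480.

\bibitem[Bassetti et al.(2010)]{BCL}
Bassetti, F., Crimaldi, I. and Leisen, F. (2010). Conditionally identically
distributed species sampling sequences. {\em Adv. Appl. Probab.} 42, 433--459.
arXiv:0806.2724.

\bibitem[Battiston and Cappello(2026)]{BC}
Battiston, M. and Cappello, L. (2026). Limit theorems for almost conditionally
identically distributed random variables. arXiv:2611.28967.

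\bibitem[Berti et al.(2009)]{BCPR09}
Berti, P., Crimaldi, I., Pratelli, L. and Rigo, P. (2009). Rate of convergence
of predictive distributions for dependent data. {\em Bernoulli} 15, 1351--1367.

\bibitem[Berti et al.(2011)]{BCPR11}
Berti, P., Crimaldi, I., Pratelli, L. and Rigo, P. (2011). A central limit
theorem and its applications to multicolor randomly reinforced urns.
{\em J. Appl. Probab.} 48, 527--546.

\bibitem[Berti et al.(2021)]{BDPR}
Berti, P., Dreassi, E., Pratelli, L. and Rigo, P. (2021). A class of models for
Bayesian predictive inference. {\em Bernoulli} 27, 702--726.

\bibitem[Berti et al.(2004)]{BPR04}
Berti, P., Pratelli, L. and Rigo, P. (2004). Limit theorems for a class of
identically distributed random variables. {\em Ann. Probab.} 32, 2029--2052.

\bibitem[Berti et al.(2012)]{BPR12}
Berti, P., Pratelli, L. and Rigo, P. (2012). Limit theorems for empirical
processes based on dependent data. {\em Electron. J. Probab.} 17.

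\bibitem[Bertoin and Le Gall(2003)]{BLG}
Bertoin, J. and Le Gall, J.-F. (2003). Stochastic flows associated to coalescent
processes. {\em Probab. Theory Related Fields} 126, 261--288.

\bibitem[Blackwell and Dubins(1962)]{BD}
Blackwell, D. and Dubins, L. (1962). Merging of opinions with increasing
information. {\em Ann. Math. Statist.} 33, 882--886.

\bibitem[Crimaldi(2009)]{Cri}
Crimaldi, I. (2009). An almost sure conditional convergence result and an
application to a generalized P\'olya urn. {\em Int. Math. Forum} 4, 1139--1156.

\bibitem[Dudley(1969)]{Dud69}
Dudley, R.M. (1969). The speed of mean Glivenko--Cantelli convergence.
{\em Ann. Math. Statist.} 40, 40--50.

\bibitem[Dudley(1999)]{Dud99}
Dudley, R.M. (1999). {\em Uniform Central Limit Theorems}. Cambridge University
Press.

\bibitem[Fortini et al.(2021)]{FPS}
Fortini, S., Petrone, S. and Sariev, H. (2021). Predictive constructions based on
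measure-valued P\'olya urn processes. {\em Mathematics} 9, 2845.

\bibitem[Franssen and van der Vaart(2021)]{FvdV}
Franssen, S.E.M.P. and van der Vaart, A.W. (2021). The Bernstein--von Mises
theorem for the Pitman--Yor process of nonnegative type. arXiv:2102.06059.

\bibitem[H\"ausler and Luschgy(2015)]{HL}
H\"ausler, E. and Luschgy, H. (2015). {\em Stable Convergence and Stable Limit
Theorems}. Springer.

\bibitem[James(2007)]{James}
James, L.F. (2007). Large sample asymptotics for the two-parameter
Poisson--Dirichlet process. arXiv:0708.4294.

\bibitem[Kwapie\'n and Woyczy\'nski(1992)]{KW}
Kwapie\'n, S. and Woyczy\'nski, W.A. (1992). {\em Random Series and Stochastic
Integrals: Single and Multiple}. Birkh\"auser.

\bibitem[Ledoux and Talagrand(1991)]{LT}
Ledoux, M. and Talagrand, M. (1991). {\em Probability in Banach Spaces}. Springer.

\bibitem[Pemantle(1990)]{Pem}
Pemantle, R. (1990). A time-dependent version of P\'olya's urn.
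{\em J. Theoret. Probab.} 3, 627--637.

\bibitem[Pitman(1996)]{Pit}
Pitman, J. (1996). Some developments of the Blackwell--MacQueen urn scheme. In
{\em Statistics, Probability and Game Theory}, IMS Lecture Notes 30, 245--267.

\bibitem[Sariev et al.(2021)]{SFP}
Sariev, H., Fortini, S. and Petrone, S. (2021). Infinite-color randomly
reinforced urns with dominant colors. arXiv:2106.04307.

\bibitem[Sidorova(2018)]{Sid}
Sidorova, N. (2018). Time-dependent P\'olya urn. arXiv:1807.04844.

\end{thebibliography}

\end{document}
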